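\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\title{The Cost of Stability in Fully Dynamic Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can a monotone submodular function be maximized when elements are both inserted and deleted, and the maintained solution of size $k$ may change only a little per update? The best ratio known with constant recourse was $1/2$.

We show that the optimal ratio of a randomized online algorithm with constant amortized recourse and unrestricted computation is $\rho=(1+1/e)/2\approx0.6839$. No algorithm with recourse $o(k)$ does better, even if it knows the whole future. The same ratio is attainable under any fixed number of matroid constraints, where amortized recourse $\Theta(\sqrt k)$ is necessary and sufficient to approach it. Under a cardinality constraint we also determine all four randomized thresholds for constant worst-case recourse. Online, they are $2-\sqrt2$ in polynomial time and $2/3$ in general. With foresight, they are $1-1/e$ in polynomial time and $\rho$ in general.

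Our main tool is an ordered decoupling theorem: every long sequence of pairs of sets $(A_i,B_i)$ of comparable value has indices $i<j$ for which $A_i\cup B_j$ retains almost a $\rho$ fraction of the value of $A_j\cup B_j$. It lets an algorithm use past optima in place of knowledge of the future.
\end{abstract}

\section{Introduction}

Algorithms with recourse keep a good solution to a changing instance and pay for each modification of that solution. They have been studied for Steiner trees~\cite{IW91}, set cover~\cite{GKKP17}, submodular cover~\cite{GL20}, clustering~\cite{LV17}, and submodular maximization~\cite{DFLNZ24}. For submodular maximization under insertions alone, the randomized thresholds with constant worst-case recourse are known. Online algorithms reach $2/3$~\cite{DFLNSZ25}, or $2-\sqrt2$ in polynomial time~\cite{FZT26}. Balkanski et al.~\cite{BDFLNSZ26} isolated the loss due to stability by revealing the future to the algorithm, and found the threshold $\xi^\star\approx0.7942$. Its polynomial-time counterpart is $1-1/e$~\cite{Agg26}.

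These results rely on elements staying available. With deletions, one update can remove most of the value of a solution, and the instances that a solution must serve are no longer nested. D\"utting et al.~\cite{DFLNSZ26} obtained a $(1/2-\eps)$-approximation with constant recourse in this setting. To our knowledge nothing better was known, even with amortization, foresight, or unlimited computation. We ask:
\begin{quote}
\emph{What does stability cost when elements both arrive and depart, and must an algorithm know the future to pay no more than this cost?}
\end{quote}

\subsection{The Model}

Let $f$ be a nonnegative monotone submodular function on a finite set $X$. We assume $f(\varnothing)=0$, since adding a nonnegative constant only helps our algorithms. Write $f(A\mid B)=f(A\cup B)-f(B)$ and $\opt_k(Y)=\max\{f(S):S\subseteq Y,\ |S|\le k\}$. An oblivious adversary fixes sets $X_0=\varnothing,X_1,\dots,X_n\subseteq X$, each obtained from the previous one by inserting or deleting one element.\footnote{A deleted element may return. Our hard instances can use a fresh copy of it instead.} The algorithm holds a set $\ALG_t\subseteq X_t$ with $|\ALG_t|\le k$.
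\begin{itemize}
\item \textbf{Approximation.} The algorithm has \emph{ratio} $\alpha$ if $\E f(\ALG_t)\ge\alpha\opt_k(X_t)$ for every instance and every $t$.
\item \textbf{Recourse.} It is \emph{$C$-consistent}, or has worst-case recourse $C$, if $|\ALG_t\triangle\ALG_{t-1}|\le C$ for all $t$. It has \emph{amortized recourse} $C$ if $\sum_{t\le T}|\ALG_t\triangle\ALG_{t-1}|\le CT$ for all $T$. Both bounds must hold for every random outcome.
\end{itemize}
At time $t$, an \emph{online} algorithm knows $X_0,\dots,X_t$ and may evaluate $f$ on subsets of their union. A \emph{clairvoyant} algorithm knows the whole sequence and may evaluate $f$ anywhere. Computation is unrestricted unless we say otherwise. Running times count value queries and arithmetic operations.

\begin{table}[t]
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
& poly time & info-theoretic\\
\midrule
online, worst-case & $2-\sqrt2$ & $2/3$\\
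online, amortized & $[\,2-\sqrt2,\ 1-1/e\,]$ & $(1+1/e)/2$\\
clairvoyant, worst-case or amortized & $1-1/e$ & $(1+1/e)/2$\\
\bottomrule
\end{tabular}
\caption{Randomized thresholds for constant recourse under a cardinality constraint, with insertions and deletions (Theorems~\ref{thm:hard}, \ref{thm:amortized}, and~\ref{thm:worst}). Single values are tight. The previous guarantee in each cell was $1/2$~\cite{DFLNSZ26}. The upper bounds other than $(1+1/e)/2$ come from earlier work.}
\label{tab:overview}
\end{table}

\subsection{Results and Techniques}

Throughout, $\rho=(1+1/e)/2$.

\medskip\noindent
\textbf{Main Result 1 (Tight amortized bound; see Thm.~\ref{thm:hard} \& Thm.~\ref{thm:amortized}).}
\emph{For every $\eps>0$, a randomized online algorithm achieves ratio $\rho-\eps$ with amortized recourse depending only on $\eps$. No algorithm with amortized recourse $o(k)$ achieves a constant ratio above $\rho$, even if it is clairvoyant.}
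\medskip

As in~\cite{DFLNSZ25}, the algorithm holds a large core and a small buffer. One update to the buffer can change the best core completely, yet the algorithm can afford only constantly many rebuilds in every $k$ updates. A standard regret bound does not give this, because it grows with the number of possible cores. We show instead that past optimal cores cannot keep failing on later buffers. By Ramsey's theorem, long sequences of failures would produce a two-dimensional array of values that obeys a system of linear inequalities. We solve this system exactly, and its extremal solution gives the hard instance.

\medskip\noindent
\textbf{Main Result 2 (Tight worst-case bounds; see Thm.~\ref{thm:worst}).}
\emph{There are $O(\eps^{-3})$-consistent randomized algorithms within $\eps$ of each of the following optimal ratios: $2/3$ online, $2-\sqrt2$ online in polynomial time, $\rho$ with foresight, and $1-1/e$ with foresight in polynomial time.}
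\medskip

Here we show that a small random set, which we call a shield, reduces deletions to insertions for every addition-robust routine. For the ratio $1-1/e$ we also give a greedy algorithm that prepares for an arbitrary list of futures.

\medskip\noindent
\textbf{Main Result 3 (Tight bound for matroids; see Thm.~\ref{thm:mathard} \& Thm.~\ref{thm:mat}).}
\emph{Under any fixed number of matroid constraints, with feasible sets of size at most $k$, a randomized online algorithm achieves ratio $\rho-\eps$ with amortized recourse $O_\eps(\sqrt k)$. With recourse $o(\sqrt k)$, even a clairvoyant algorithm cannot exceed $2/3$ on one partition matroid.}

\paragraph{Discussion.}
Table~\ref{tab:overview} summarizes the cardinality results. With unrestricted computation, foresight and amortization are worth exactly the same, and having both adds nothing. Deletions leave the online worst-case thresholds unchanged, but they lower the clairvoyant threshold from $\xi^\star$ to $\rho$. They also separate two classes that share a clairvoyant threshold under insertions~\cite{BDFLNSZ26}: for coverage functions, every entry in the last column becomes $3/4$.

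\paragraph{Open Problems.}
The constants in our amortized algorithms come from Ramsey's theorem and compactness, and we give no explicit bound on them. Can they be polynomial in $1/\eps$? We also leave open the remaining interval in Table~\ref{tab:overview}, the deterministic clairvoyant threshold under deletions, and the exact ratios for matroids with recourse $k^c$, $0<c<1/2$.

\subsection{Related Work}

\paragraph{Consistent Submodular Maximization.}
The model is due to D\"utting et al.~\cite{DFLNZ24}. Addition robustness, randomly timed transitions, and the minimax argument with an independent copy of the optimum come from~\cite{DFLNSZ25}, and were adapted to foresight in~\cite{BDFLNSZ26}. Our shield uses the sampling rule of Zhang, Tatti, and Gionis~\cite{ZTG22}. That rule builds the core in~\cite{DFLNSZ26}; we apply it only to the buffer, which leaves the core free. For one matroid, \cite{DFLNSZ26} gives ratio $1/4-\eps$ in polynomial time with worst-case recourse $O(\eps^{-2}\log k)$. Aggarwal's greedy algorithm~\cite{Agg26} needs nested futures. We share with it the use of computed upper bounds on the unknown optima.

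\paragraph{Dynamic Algorithms and Competitive Recourse.}
Chen and Peng~\cite{CP22} show that beating $1/2$ under insertions and deletions takes polynomially many queries per update, whatever the recourse. The algorithms of~\cite{BNW25,FKLS26} compare their recourse with that of an offline benchmark, which can itself be linear in $k$ per update.

\paragraph{Correlation Gaps.}
Making all elements of a random set independent preserves a $1-1/e$ fraction of its expected value~\cite{ADSY10}. Applied to independent copies of one random pair, our decoupling theorem gives the sharp constant for making two blocks independent. The online algorithms need the ordered form, in which the pairs are arbitrary and only indices $i<j$ may be used.

\section{The Tight Amortized Bound}
\label{sec:amortized}

We begin with the hard instance and then build the matching online algorithm. The proofs are in Appendix~\ref{app:amortized}.

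\subsection{The Impossibility Result}

\begin{theorem}\label{thm:hard}
For $1\le C\le k$, no randomized clairvoyant algorithm with amortized recourse $C$ has ratio above $\rho+8\sqrt{C/k}$. For coverage functions, the same holds with $3/4$ in place of $\rho$.
\end{theorem}

The instance has $m$ symmetric cores and $m$ large elements. Each large element completes one core to value $1$, and the large elements appear one at a time in rapid succession. A mismatched collection of $a$ cores and $b$ large elements has value $1-u(a,b)$. Submodularity forces
\begin{equation}\label{eq:pair}
u(a+1,b)+u(a,b+1)\le u(a,b)\qquad\text{for all integers }a,b\ge0.
\end{equation}
A stable algorithm is almost always mismatched, so we want $u(1,1)$ to be large.

\begin{lemma}\label{lem:extremal}
There is a symmetric nonnegative array $u$ with $u(0,0)=1$ and $u(1,1)=1-\rho$ that satisfies~\eqref{eq:pair}, and whose differences $\Delta(a,b)=u(a,b)-u(a,b+1)$ are nonnegative and nonincreasing in both arguments.
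\end{lemma}

\subsection{Overview of the Online Algorithm}

\begin{theorem}\label{thm:amortized}
For every $\eps\in(0,1)$ there are a constant $C(\eps)$ and a randomized online algorithm with ratio $\rho-\eps$ and amortized recourse $C(\eps)$.
\end{theorem}

The proof has three steps. Section~\ref{sec:decoupling} shows that the array of Lemma~\ref{lem:extremal} is the worst one, and derives ordered decoupling. Section~\ref{sec:learning} turns this into a learner that changes its choice only constantly often. Section~\ref{sec:shield} puts each block of $\Theta(\eps^2k)$ updates into a form on which the learner can be run.

\subsection{Ordered Decoupling}
\label{sec:decoupling}

\begin{lemma}\label{lem:array}
Let $u:\mathbb Z_{\ge0}^2\to\mathbb R$ be convex in each argument and satisfy~\eqref{eq:pair}. If $u(0,0)=1$ and $|u(a,b)|\le1+a+b$ for all $a,b$, then $u(1,1)\le1-\rho$.
\end{lemma}

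\begin{theorem}[Ordered decoupling]\label{thm:decoupling}
For every $\delta>0$ there is an integer $N=N(\delta)\ge2$ with the following property. Let $f$ be monotone submodular with $f(\varnothing)=0$, and let $A_1,B_1,\dots,A_N,B_N$ be random sets with $\E f(A_i\cup B_i)\le1$ for all $i$. Then there are $i<j$ such that
\[
\E f(A_i\cup B_j)\ge\rho\,\E f(A_j\cup B_j)-\delta .
\]
\end{theorem}

Requiring $i<j$ costs nothing for the following reason. Inequality~\eqref{eq:pair} comes from adding the two halves of one pair to a union of $a$ sets $A_i$ and $b$ sets $B_j$. We may take the $A_i$ from before that pair and the $B_j$ from after it. Every mismatched union in the argument then has its $A$'s before its $B$'s.

\subsection{Learning with Few Switches}
\label{sec:learning}

In the next lemma, $B_t$ is the buffer in step $t$, and $A_{s,t}$ is the part of the best core of step $s$ that is usable in step $t$. The dependence of $A_{s,t}$ on $t$ is needed only for matroids. We set $A_{0,t}=\varnothing$.

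\begin{lemma}\label{lem:learner}
For every $\delta\in(0,1)$ there are an integer $K=K(\delta)$ and a deterministic procedure as follows. In step $t=1,2,\dots$ it receives a number $P_t\in[0,1]$ and sets $B_t,A_{1,t},\dots,A_{t,t}$ with $f(A_{s,t}\cup B_t)\le1$ for all $s\le t$. Suppose that
\begin{equation}\label{eq:survive}
f\Bigl(B_s\cup\bigcap_{t\in\mathcal T}A_{s,t}\Bigr)\ge P_s
\end{equation}
for every step $s$ and every nonempty set $\mathcal T$ of at most $K$ steps $t\ge s$. Then the procedure ends each step $t$ with a distribution $\mu$ on $\{0,\dots,t\}$ such that
\[
\E_{s\sim\mu}f(A_{s,t}\cup B_t)\ge\rho P_t-\delta .
\]
It starts from the point mass at $0$ and changes $\mu$ at most $K$ times in total.
\end{lemma}

\subsection{From Deletions to Additions}
\label{sec:shield}

Fix a set $V$ and a budget $\kappa\ge1$. A \emph{core} is a subset of $V$ of size at most $\kappa$, and a \emph{future} is a set $R\subseteq X\setminus V$. Let $O(R)$ be a core $S$ maximizing $f(S\cup R)$, and let $P(R)$ be the maximum. Then $P(R)\ge\opt_\kappa(V\cup R)$. With $v=P(\varnothing)$ we also have
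\begin{equation}\label{eq:range}
v\le P(R)\le f(R)+v .
\end{equation}
In particular, if $f(R)\ge3v$, then every core $S$ has $f(S\cup R)\ge\frac34P(R)$.

\begin{definition}[Addition robustness~\cite{DFLNSZ25}]
A random core $S$ is \emph{$\alpha$-robust for $R$} if $\E f(S\cup R)\ge\alpha\opt_\kappa(V\cup R)$.
\end{definition}

Robustness says nothing about deleted core elements. We handle them with a \emph{shield}: a small set whose surviving part makes the deleted elements outside it nearly redundant.

\begin{lemma}[Shield]\label{lem:shield}
Given $Y\subseteq X$ and an integer $q\ge1$, one can sample in polynomial time a set $H\subseteq Y$ with $|H|\le2q$ such that, for every $\gamma\le1/2$ and every fixed $D\subseteq Y$ with $|D|\le\gamma q$,
\[
\E f(D\setminus H\mid H\setminus D)\le4\gamma\,\E f(H\setminus D).
\]
\end{lemma}

Fix $\gamma\in(0,1/8]$, assume $k\ge16\gamma^{-3}$, and set
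\[
q=\lfloor\gamma k\rfloor,\qquad \ell=\lfloor\gamma q/2\rfloor\ge\gamma^2k/8,\qquad \kappa=k-3q .
\]
For $j\ge0$, \emph{block} $j$ consists of the times in $(j\ell,(j+1)\ell]$. At its \emph{checkpoint} $\tau=j\ell$ we sample a shield $H\subseteq X_\tau$ and put $V=X_\tau\setminus H$. For $\tau\le t\le\tau+2\ell$ and a core $S$, define
\[
R_t=X_t\setminus V,\qquad S[t]=(S\cap X_t)\cup R_t=X_t\setminus(V\setminus S).
\]
Thus the surviving shield is treated as part of the future. Since $|R_t|\le2q+2\ell\le3q$, the set $S[t]$ is feasible at time $t$. For fixed $S$, it changes by at most one element per update.

\begin{lemma}\label{lem:track}
Fix $t\in[\tau,\tau+2\ell]$ and $\alpha\in[0,1]$. If, conditioned on each value of $H$, the random core $S$ is $\alpha$-robust for $R_t$, then $\E f(S[t])\ge(\alpha-7\gamma)\opt_k(X_t)$.
\end{lemma}

\section{The Tight Worst-Case Bounds}
\label{sec:worst}

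The proofs for this section are in Appendix~\ref{app:worst}.

\begin{theorem}\label{thm:worst}
For every $\eps\in(0,1)$ there are $O(\eps^{-3})$-consistent randomized algorithms that are
\begin{enumerate}
\item[(a)] online, with ratio $2/3-\eps$, or $3/4-\eps$ for coverage functions;
\item[(b)] online and polynomial-time, with ratio $2-\sqrt2-\eps$;
\item[(c)] clairvoyant, with ratio $\rho-\eps$;
\item[(d)] clairvoyant and polynomial-time, with ratio $1-1/e-\eps$.
\end{enumerate}
The clairvoyant algorithms look at most $\eps^2k$ updates ahead. In each case the constant is optimal among algorithms of that kind with constant worst-case recourse.
\end{theorem}

All four algorithms come from one reduction, which uses the parameters of Section~\ref{sec:shield}.

\begin{lemma}\label{lem:reduction}
Suppose that at each checkpoint $\tau$, given $H$, we can sample a core that is $\alpha$-robust for every $R_t$ with $\tau\le t\le\tau+2\ell$. Then there is an $O(\gamma^{-3})$-consistent algorithm with ratio $\alpha-8\gamma$. Apart from sampling these cores, it is online and runs in polynomial time.
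\end{lemma}

For (a) and (b) we use known routines that query $f$ only inside $V$ and are robust for every future. For each $\delta>0$, \cite[Section~5]{DFLNSZ25} gives such a routine with $\alpha=2/3-\delta$, and one with $\alpha=3/4-\delta$ for coverage functions. Fu, Zhang, and Tao~\cite[Sections~2--3]{FZT26} give a polynomial-time routine with $\alpha=2-\sqrt2$. For (c) and (d) the futures $R_t$ are known at the checkpoint, and we use the next lemma.

\begin{lemma}\label{lem:list}
Let $\mathcal R$ be a finite list of futures.
\begin{enumerate}
\item[(i)] Some random core is $\rho$-robust for every $R\in\mathcal R$.
\item[(ii)] For $\delta\in(0,1)$, a core that is $(1-1/e-1/\kappa-\delta)$-robust for every $R\in\mathcal R$ can be sampled in time polynomial in $|V|$, $\kappa$, $|\mathcal R|$, and $1/\delta$.
\end{enumerate}
\end{lemma}

\section{The Tight Bound for Matroids}
\label{sec:matroids}

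Now a solution must be independent in each of $p$ matroids on $X$. The algorithm knows the maximum size $k$ of a feasible set, and may test independence of the sets on which it may evaluate $f$. The benchmark $\opt_t$ is the best value of a feasible subset of $X_t$. The proofs are in Appendix~\ref{app:matroids}.

\subsection{Impossibility for Small Recourse}

Theorem~\ref{thm:hard} still rules out ratios above $\rho$ with recourse $o(k)$. A partition matroid can also force decisions on several time scales at once.

\begin{theorem}\label{thm:mathard}
Fix an integer $L\ge2$. No randomized clairvoyant algorithm with amortized recourse $o(k^{1/(L-1)})$ has a constant ratio above $\frac12+\frac1{2L}$, even for coverage functions and one partition matroid.
\end{theorem}

For $L=3$ the bound is $2/3<\rho$, so recourse $o(\sqrt k)$ is too small to approach $\rho$.

\subsection{The Online Algorithm for Matroids}

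\begin{theorem}\label{thm:mat}
For every $p\ge1$ and $\eps\in(0,1)$, there is a randomized online algorithm for $p$ matroid constraints with ratio $\rho-\eps$ and amortized recourse $O_{p,\eps}(\sqrt k)$.
\end{theorem}

A matroid has no spare capacity for a buffer. We instead take as buffer the $\Theta(\sqrt k)$ most valuable elements of the current optimum, and let them displace elements of the core. Choosing the buffer size at random on a geometric scale makes the displacement cheap, in the sense of~\eqref{eq:survive}.

\section*{AI Disclosure}
The results and text of this paper were produced by an AI model. The proofs have not been checked by a proof assistant.

\appendix

\section{Proofs for the Tight Amortized Bound}
\label{app:amortized}

We use two standard facts in the appendices.

\emph{Greedy weights.} Order a set $O$ so that each element has the largest marginal value among those remaining, and let $w(x)$ be the marginal value of $x$ when it is chosen. By submodularity, the weights are nonincreasing and $f(Y)\ge w(Y)$ for all $Y\subseteq O$, with equality for prefixes. In particular, $\opt_\kappa(Y)\ge(\kappa/k)\opt_k(Y)$ for $\kappa\le k$ and every $Y$.

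\emph{Hedge}~\cite[Theorem~2.2]{CL06}. Given $M$ experts and a horizon $T$, Hedge deterministically chooses a distribution over the experts in each round and then sees their payoffs in $[-1,1]$. For every payoff sequence, the average payoff of each expert exceeds that of Hedge by at most $\sqrt{2\ln M/T}$.

\subsection{The Extremal Array and the Hard Instance}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $\Pi$ be a Poisson variable with mean $1$. Put $p_a=\Pr[\Pi=a]$, $T_a=\Pr[\Pi\ge a]$, and
\[
r_a=\tfrac12\,\E\max\{\Pi+1-a,\,0\}.
\]
Then $r_a-r_{a+1}=T_a/2$, so $r_0=1$, $r_1=1/2$, and $r_2=1/(2e)$. Define
\begin{equation}\label{eq:u}
u(a,b)=u(b,a)=r_a-b\,r_{a+1}\qquad(b\le a).
\end{equation}
Thus $u(0,0)=1$ and $u(1,1)=r_1-r_2=1-\rho$.

Since $i\,p_i=p_{i-1}$, we have $2r_{a+1}=T_a-aT_{a+1}$. This rearranges to $r_a-(a+1)r_{a+1}=r_{a+1}-a\,r_{a+2}$, so~\eqref{eq:u} holds for $b=a+1$ as well. Consequently,
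\[
\Delta(a,b)=r_{a+1}\quad(b\le a),\qquad
\Delta(a,b)=\tfrac12(T_b-aT_{b+1})\quad(b\ge a).
\]
The first expression is nonincreasing in $a$ and constant in $b$. The second is nonincreasing in $a$. It is also nonincreasing in $b$, because $p_b=(b+1)p_{b+1}\ge a\,p_{b+1}$. Any two adjacent lattice points lie in a common region, so $\Delta$ is nonincreasing in both arguments.

For fixed $a$, both $\Delta(a,b)$ and $u(a,b)$ tend to $0$ as $b\to\infty$. Hence $\Delta\ge0$, and then $u\ge0$. Finally, for $b\le a$ we have $u(a+1,b)\le r_{a+1}=\Delta(a,b)$, which is~\eqref{eq:pair}. The case $b\ge a$ follows by symmetry.
\end{proof}

The use of one large element that selects among many symmetric cores follows the hard instances of~\cite{DFLNSZ25}. Here all the large elements must belong to a single submodular function.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $u$ be as in Lemma~\ref{lem:extremal} and $m=\lceil\sqrt{k/C}\rceil$. Define $g$ on subsets $Y$ of $\{\mathsf a_1,\dots,\mathsf a_m,\mathsf b_1,\dots,\mathsf b_m\}$ as follows. If $Y$ contains a pair $\{\mathsf a_i,\mathsf b_i\}$, then $g(Y)=1$. Otherwise $g(Y)=1-u(a,b)$, where $a$ and $b$ count the symbols of the two kinds in $Y$.

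The marginal value of $\mathsf b_j\notin Y$ is
\[
g(\mathsf b_j\mid Y)=
\begin{cases}
0&\text{if $Y$ contains a pair},\\
u(a,b)&\text{if it contains no pair and }\mathsf a_j\in Y,\\
\Delta(a,b)&\text{otherwise}.
\end{cases}
\]
These values are nonnegative, and within each case they do not increase as $Y$ grows. Adding one symbol can change the case in two ways. It can create a pair, which gives $0$. Or it can be $\mathsf a_j$, which replaces $\Delta(a,b)$ by $u(a+1,b)\le\Delta(a,b)$. The same holds for the marginals of $\mathsf a_j$ by symmetry. So $g$ is monotone and submodular.

\paragraph{The instance.}
There are small elements $x_{c,i}$ for $c\in[k]$ and $i\in[m]$, and large elements $y_1,\dots,y_m$. Let
\[
f(S)=\frac1k\sum_{c=1}^k g\bigl(\{\mathsf a_i:x_{c,i}\in S\}\cup\{\mathsf b_j:y_j\in S\}\bigr).
\]
First insert all small elements. Then perform $k$ rounds. In each round, for $j=1,\dots,m$, insert $y_j$ and delete it again. There are $n=3km$ updates. When $y_j$ is present, the set $\{y_j,x_{1,j},\dots,x_{k-1,j}\}$ has value at least $1-1/k$.

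\paragraph{Bounding the ratio.}
Let $S$ consist of at most $k$ small elements, $n_c$ of which have first index $c$. The function $u(\cdot,1)$ is convex and nonincreasing, and the average of the $n_c$ is at most $1$. Hence
\[
\frac1m\sum_{j=1}^mf(S\cup\{y_j\})\le\frac1k\sum_{c=1}^k\Bigl(1-u(n_c,1)+\frac{n_c}m\Bigr)\le\rho+\frac1m .
\]
In some round the algorithm makes at most $Cn/k=3Cm$ changes in expectation. Apply the last bound to its solution at the start of that round. Each small element added during the round contributes at most $1/k$. Averaging over the $m$ insertions of the round, any ratio $\alpha\le1$ satisfies
\[
\alpha-\frac1k\le\rho+\frac1m+\frac{3Cm}k\le\rho+7\sqrt{C/k}.
\]
This proves the first claim. For the second, repeat the argument with $u(a,b)=2^{-a-b}$. Then $g$ and $f$ are coverage functions: $\mathsf a_i$ and $\mathsf b_i$ cover the two halves of $\{0,1\}^m$ determined by coordinate $i$.
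\end{proof}

\subsection{The Decoupling Bound}

\begin{proof}[Proof of Lemma~\ref{lem:array}]
Averaging $u$ with its transpose preserves the hypotheses and $u(1,1)$, so assume that $u$ is symmetric. Write $r_a=u(a,0)$, $y_a=u(a,a-1)$, and $z=u(1,1)$.

Fix $a\ge2$. The convex function $u(a,\cdot)$ equals $y_a$ at $a-1$ and $y_{a+1}$ at $a+1$. At the points $0$ and $1$ it therefore lies on or above the line through these two values. Since~\eqref{eq:pair} gives $r_a-r_{a+1}\ge u(a,1)$, we obtain
\begin{align}
2r_a&\ge(a+1)y_a-(a-1)y_{a+1},\label{eq:row0}\\
2(r_a-r_{a+1})&\ge a\,y_a-(a-2)y_{a+1}.\label{eq:row1}
\end{align}
We combine these with weights that make them telescope. The weights resemble Hermite's integrals for the continued fraction of $e$ (see~\cite{Cohn06}):
\[
W_a=\int_0^1t^{a-2}(1-t)^2e^{-t}\,dt,\qquad c_a=(a+1)W_a-W_{a+1}.
\]
The $W_a$ are positive and decreasing, and $W_a\le2/((a-1)a(a+1))$. Integrating the derivative of $t^{a-1}(1-t)^3e^{-t}$ over $[0,1]$ gives
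\[
(a-1)W_a-(a+3)W_{a+1}+W_{a+2}=0,\quad\text{that is,}\quad c_{a+1}=(a-1)W_a-W_{a+1}.
\]
Multiply~\eqref{eq:row0} by $W_a-W_{a+1}$ and~\eqref{eq:row1} by $W_{a+1}$, and add. The result is
\[
2W_ar_a-c_ay_a\ge2W_{a+1}r_{a+1}-c_{a+1}y_{a+1}.
\]
By the growth bound on $u$, this nonincreasing sequence tends to $0$. Hence $2W_2r_2\ge c_2y_2$. Direct integration gives $W_2=1-2/e$ and $W_3=3-8/e$, so $c_2=2/e$ and
\[
y_2\le(e-2)\,r_2 .
\]
Convexity of $u(1,\cdot)$ gives $2z\le r_1+y_2$. From~\eqref{eq:pair} we get $r_2\le r_1-z$ and $2r_1\le1$. Thus $2z\le r_1+(e-2)(r_1-z)$, and so $z\le(1-1/e)r_1\le1-\rho$.
\end{proof}

The limit in the next proof is taken in the manner of the spreading models of Brunel and Sucheston~\cite{BS74}.

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}]
Suppose that for some $\delta>0$ there are arbitrarily long counterexamples. For indices $i_1<\dots<i_{a+b}$, define their \emph{$(a,b)$-value} as
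\[
\E f\bigl(A_{i_1}\cup\dots\cup A_{i_a}\cup B_{i_{a+1}}\cup\dots\cup B_{i_{a+b}}\bigr).
\]
By subadditivity it lies in $[0,a+b]$.

Fix $m\ge2$. For each $(a,b)$ with $1\le a+b\le m$, color the sets of $a+b$ indices by their $(a,b)$-value, rounded down to a multiple of $1/m$. Also color each index $i$ by $\E f(A_i\cup B_i)$, rounded in the same way. The numbers of colorings and colors depend only on $m$. By Ramsey's theorem for hypergraphs, a long enough counterexample has $m$ indices on which all these colorings are constant. Call the constants $\varphi_m(a,b)$ and $P_m$.

By a diagonal argument, pass to a subsequence of $m$ along which $P_m\to P$ and $\varphi_m(a,b)\to\varphi(a,b)$ for all $a,b$. Put $\varphi(0,0)=0$. Subadditivity gives $0\le\varphi(a,b)\le(a+b)P$. Since we started from counterexamples,
\begin{equation}\label{eq:counter}
\varphi(1,1)\le\rho P-\delta ,
\end{equation}
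and in particular $P>0$.

We now apply the inequality
\[
f(Z\cup Y)+f(Z\cup Y')\ge f(Z)+f(Z\cup Y\cup Y')
\]
to sets with homogeneous indices, take expectations, and let $m\to\infty$.
\begin{itemize}
\item Take $a+b+2$ indices. Let $Z$ be the union of the $A$'s of the first $a$ and the $B$'s of the next $b$. Let $Y,Y'$ be the $B$'s of the last two. This gives $2\varphi(a,b+1)\ge\varphi(a,b)+\varphi(a,b+2)$. The mirror argument gives concavity in $a$.
\item Take $a+b+1$ indices. Let $Z$ be the union of the $A$'s of the first $a$ and the $B$'s of the last $b$. Let $(Y,Y')=(A_i,B_i)$ for the remaining index $i$. By monotonicity, this gives $\varphi(a+1,b)+\varphi(a,b+1)\ge\varphi(a,b)+P$.
\end{itemize}
So $u=1-\varphi/P$ satisfies the hypotheses of Lemma~\ref{lem:array}. Hence $\varphi(1,1)\ge\rho P$, contradicting~\eqref{eq:counter}.
\end{proof}

\subsection{From Decoupling to Learning}

\begin{proof}[Proof of Lemma~\ref{lem:learner}]
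Let $\eta=\delta/2$, $N=N(\eta)$, $T=\lceil2\eta^{-2}\ln N\rceil$, and $K=NT$. For a distribution $\nu$ on $\{0,\dots,t\}$, put
\[
\pi(\nu,t)=\E_{s\sim\nu}f(A_{s,t}\cup B_t)-\rho P_t\in[-1,1].
\]

The procedure runs in phases $j=1,2,\dots$. Let $\nu_0$ be the point mass at $0$. Phase $j$ runs a new copy of Hedge with horizon $T$ on the experts $\nu_0,\dots,\nu_{j-1}$, and $\mu$ is Hedge's current mixture of them. In step $t$, as long as $\pi(\mu,t)<-\delta$, the procedure \emph{records} $t$ and plays one round of Hedge with payoffs $\pi(\nu_i,t)$. A step may be recorded several times. After $T$ rounds the phase ends, $\nu_j$ is set to the uniform distribution on its $T$ records, and the test continues in the next phase.

The guarantee on $\mu$ holds whenever a step ends, and $\mu$ changes only after a record. It therefore suffices to show that phase $N$ never ends.

Suppose it does. Hedge's payoff is below $-2\eta$ in every round, and its average regret in each of the first $N$ phases is at most $\eta$. So
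\begin{equation}\label{eq:bad}
\E_{t\sim\nu_j}\pi(\nu_i,t)<-\eta\qquad(1\le i<j\le N).
\end{equation}
Let $\mathcal T$ be the set of steps recorded in these phases, so that $|\mathcal T|\le K$. For $s\in\mathcal T$, let $\bar A_s=\bigcap_{t\in\mathcal T,\,t\ge s}A_{s,t}$. The hypotheses give $P_s\le f(\bar A_s\cup B_s)\le1$.

Draw $s_j\sim\nu_j$ independently for $j=1,\dots,N$. For $i<j$ we have $s_i\le s_j$, hence $\bar A_{s_i}\subseteq A_{s_i,s_j}$. By~\eqref{eq:bad},
\[
\E f(\bar A_{s_i}\cup B_{s_j})<\rho\,\E P_{s_j}-\eta\le\rho\,\E f(\bar A_{s_j}\cup B_{s_j})-\eta .
\]
The $N$ pairs $(\bar A_{s_j},B_{s_j})$ thus contradict Theorem~\ref{thm:decoupling}.
\end{proof}

\subsection{The Shield}

\begin{proof}[Proof of Lemma~\ref{lem:shield}]
Start with $I=\varnothing$ and perform up to $q$ rounds of the sampling rule of~\cite{ZTG22}. If fewer than $q$ elements of $Y$ have positive marginal value with respect to $I$, let $Q$ be the set of these elements and stop. Otherwise let $Q$ consist of $q$ elements of largest marginal value, and add to $I$ one element $x\in Q$, chosen with probability proportional to $1/f(x\mid I)$. Return $H=I\cup Q$ for the last set $Q$.

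Every $x\in Y\setminus H$ satisfies $f(x\mid I)\le f(I)/q$ for the final $I$. This is clear after an early stop. Otherwise, let $\theta$ be the $q$-th largest marginal in the last round. The $q$-th largest marginal never increases, so each round gains at least $\theta$. Thus $f(x\mid I)\le\theta\le f(I)/q$.

Let $\Lambda$ be the total gain of the rounds that choose an element of $D$. Submodularity gives $f(I\setminus D)\ge f(I)-\Lambda$. In a round with $Z=\sum_{x\in Q}1/f(x\mid I)$, the conditional expected gain is $q/Z$, and the conditional expected contribution to $\Lambda$ is $|Q\cap D|/Z\le\gamma q/Z$. Hence $\E\Lambda\le\gamma\,\E f(I)$, and $\E f(H\setminus D)\ge\E f(I)/2$. Finally,
\[
f(D\setminus H\mid H\setminus D)\le f(D\setminus H\mid I\setminus D)\le f(D\setminus H\mid I)+\Lambda\le\gamma f(I)+\Lambda .
\]
The expectation of the right side is at most $2\gamma\,\E f(I)\le4\gamma\,\E f(H\setminus D)$.
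\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Since $X_t\subseteq V\cup R_t$ and $\kappa\ge(1-3\gamma)k$, we have $\E f(S\cup R_t)\ge(\alpha-3\gamma)\opt_k(X_t)$. The set $D=X_\tau\setminus X_t$ is fixed in advance, and $|D|\le2\ell\le\gamma q$. Moreover, $S\setminus X_t\subseteq D\setminus H$ and $H\setminus D\subseteq R_t\subseteq S[t]$. Therefore
\[
f(S\cup R_t)-f(S[t])=f(S\setminus X_t\mid S[t])\le f(D\setminus H\mid H\setminus D).
\]
The set $H\setminus D$ is feasible at time $t$. By Lemma~\ref{lem:shield}, the right side has expectation at most $4\gamma\opt_k(X_t)$.
\end{proof}

\subsection{Combining the Steps: The Amortized Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Let $\gamma=\eps/11$ and $K=K(\gamma)$. If $k<16\gamma^{-3}$, keep an optimal solution at all times, with recourse at most $2k$. Otherwise use the blocks of Section~\ref{sec:shield}. In block $0$, output $X_t$.

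In each later block, sample the shield, let $v=P(\varnothing)$, and start a new learner from Lemma~\ref{lem:learner} with $\delta=\gamma$. Call a time $t$ \emph{easy} if $f(R_t)\ge3v$. Pass only the other times to the learner, with the function $f/(4v)$ and
\[
B_t=R_t,\qquad A_{s,t}=O(R_s),\qquad P_t=P(R_t)/(4v).
\]
By~\eqref{eq:range}, $P_t\in[1/4,1]$, and the scaled value of $A_{s,t}\cup B_t$ is at most $P_t$. Condition~\eqref{eq:survive} holds with equality.

The algorithm starts the block with the core $S=\varnothing$. Whenever $\mu$ changes, it draws $s\sim\mu$ and sets $S=O(R_s)$, or $S=\varnothing$ if $s=0$. At time $t$ it outputs $S[t]$.

\paragraph{Value.}
Given $H$, the learner's input is fixed, so the current index has law $\mu$. At an easy time, every core is $3/4$-robust for $R_t$. At any other time,
\[
\E[f(S\cup R_t)\mid H]\ge\rho P(R_t)-4\gamma v\ge(\rho-4\gamma)P(R_t).
\]
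Lemma~\ref{lem:track} gives ratio $\rho-11\gamma=\rho-\eps$.

\paragraph{Recourse.}
In a block $j\ge1$, the first update and at most $K$ others cost up to $2k$ each. Every other update costs at most $1$. At most $T/\ell$ such blocks begin by time $T$, so the amortized recourse is at most $1+2k(K+1)/\ell\le1+16(K+1)/\gamma^2$.
\end{proof}

\section{Proofs for the Tight Worst-Case Bounds}
\label{app:worst}

\subsection{From Addition Robustness to Consistency}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We use the random transition times of~\cite{DFLNSZ25}. Let $S_j$ be the core sampled at checkpoint $j\ell$, and define $S_j[t]$ using the shield of that checkpoint. In block $0$, output $S_0[t]=X_t$.

Split each block $j\ge1$ into $h=\lceil1/\gamma\rceil$ intervals, each of length at least $d=\lfloor\ell/h\rfloor\ge\gamma^3k/32$. Choose one uniformly and independently of all other choices. Output $S_{j-1}[t]$ before this interval and $S_j[t]$ after it.

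At a time $t$ inside the interval, first drop the element just deleted, if it is held. Then make $\lceil2k/d\rceil+1$ single-element changes toward $S_j[t]$, or fewer if the target is reached. Perform removals before additions. The result lies in $X_t$ and is a subset of either $\ALG_{t-1}$ or $S_j[t]$, so it is feasible. The distance to the target is at most $2k$ before the interval, and the target moves by at most one element per update. Hence the distance is zero at the end of the interval. Every update costs $O(\gamma^{-3})$.

A fixed time lies in the chosen interval with probability at most $\gamma$. Otherwise Lemma~\ref{lem:track} applies to the set that is output. The ratio is therefore at least $(1-\gamma)\max\{\alpha-7\gamma,0\}\ge\alpha-8\gamma$.
\end{proof}

\subsection{Robustness for a List of Futures}

\begin{proof}[Proof of Lemma~\ref{lem:list}(i)]
Let $\beta$ be a distribution on $\mathcal R$. Scale $f$ so that $P(R)\le1$ on $\mathcal R$, and apply Theorem~\ref{thm:decoupling} to independent copies of $(O(R),R)$ with $R\sim\beta$. Letting $\delta\to0$ gives $\E f(O(R')\cup R)\ge\rho\,\E P(R)$ for independent $R,R'\sim\beta$. So for every $\beta$, some core $S$ has $\E_{R\sim\beta}[f(S\cup R)-\rho P(R)]\ge0$. By the minimax theorem, one random core satisfies $\E f(S\cup R)\ge\rho P(R)$ for all $R\in\mathcal R$.
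\end{proof}

For part (ii) we let the greedy objective change from step to step, a device used for another purpose in~\cite{HFWK19}. We then pass from a distribution over futures to all futures by Hedge, as in~\cite{CLSS17}.

\begin{proof}[Proof of Lemma~\ref{lem:list}(ii)]
Let $v'$ be the value of the ordinary greedy core, so that $v/2\le v'\le v$. By~\eqref{eq:range}, we may discard every future with $f(R)\ge6v'$. If any remain, then $v'>0$, and they satisfy $v'\le P(R)\le8v'$. Put
\[
c=1-\Bigl(\frac\kappa{\kappa+1}\Bigr)^\kappa\ge1-\frac{1+1/\kappa}e\ge1-\frac1e-\frac1\kappa .
\]

\paragraph{One distribution over futures.}
Given a distribution $\beta$ on the remaining futures, we compute a core $S$ and numbers $U(R)\in[P(R),8v']$ such that
\begin{equation}\label{eq:response}
\E_{R\sim\beta}f(S\cup R)\ge c\,\E_{R\sim\beta}U(R).
\end{equation}
For $i=0,\dots,\kappa$, define
\[
F_i(Y)=\Bigl(1-\frac i\kappa\Bigr)f(Y)+\frac i\kappa\,\E_{R\sim\beta}f(Y\cup R).
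\]
Each $F_i$ is monotone and submodular. It is at least $f$, and its marginals are at most those of $f$. Start from $S_0=\varnothing$. In step $i$, obtain $S_i$ by adding an element $x\in V$ that maximizes $F_i(x\mid S_{i-1})$, and let $g_i$ be this maximum. For every future $R$,
\[
P(R)\le F_i(S_{i-1}\cup O(R)\cup R)\le F_i(S_{i-1})+\kappa g_i+f(R\mid S_{i-1})=:U_i(R).
\]
Set $U(R)=\min\{8v',U_1(R),\dots,U_\kappa(R)\}$, $\bar U=\E_\beta U(R)$, and $G_i=F_i(S_i)$. By the definition of $F_i$,
\[
G_i-G_{i-1}=g_i+\frac1\kappa\,\E_\beta f(R\mid S_{i-1}).
\]
Hence $\bar U\le\E_\beta U_i(R)\le G_i+\kappa(G_i-G_{i-1})$, which is equivalent to $\bar U-G_i\le\frac\kappa{\kappa+1}(\bar U-G_{i-1})$. Since $G_0=0$ and $G_\kappa=\E_\beta f(S_\kappa\cup R)$, the core $S=S_\kappa$ satisfies~\eqref{eq:response}.

\paragraph{All futures at once.}
Run Hedge for $T=\lceil128\delta^{-2}\ln(|\mathcal R|+1)\rceil$ rounds, with the remaining futures as experts. In each round compute $S$ and $U$ for Hedge's current distribution, and give expert $R$ the payoff $(c\,U(R)-f(S\cup R))/(8v')\in[-1,1]$. By~\eqref{eq:response}, Hedge's payoff is never positive, so every expert has average payoff at most $\delta/8$. A uniformly random one of the $T$ cores therefore satisfies $\E f(S\cup R)\ge cP(R)-\delta v'\ge(c-\delta)P(R)$ for every remaining $R$.
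\end{proof}

\subsection{Combining the Steps: The Worst-Case Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $\gamma=\eps/10$. If $k<16\gamma^{-3}$, recompute the solution after every update, exactly in (a) and (c) and greedily in (b) and (d). Otherwise apply Lemma~\ref{lem:reduction}. For (a) and (b), use the routines cited in Section~\ref{sec:worst}, with $\delta=\gamma$. For (c) and (d), use Lemma~\ref{lem:list} with $\delta=\gamma$, noting that $1/\kappa\le\gamma$. The list of futures is determined by $H$ and the next $2\ell\le\gamma^2k$ updates. In every case the total loss is at most $10\gamma=\eps$.

Optimality in (c) is Theorem~\ref{thm:hard}. The other upper bounds hold already without deletions. With constant worst-case recourse, online algorithms cannot exceed $2/3$, or $3/4$ for coverage functions~\cite[Section~5]{DFLNSZ25}. With polynomially many queries they cannot exceed $2-\sqrt2$~\cite[Theorem~1.1]{FZT26}. No algorithm with polynomially many queries exceeds $1-1/e$, even on a static instance~\cite{NW78,Von13}.
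\end{proof}

\section{Proofs for the Tight Bound for Matroids}
\label{app:matroids}

\subsection{Impossibility for Small Recourse}

The construction is in the spirit of the staged instance of Kapralov, Post, and Vondr\'ak~\cite{KPV13}, with nested time scales in place of an unknown future.

\begin{proof}[Proof of Theorem~\ref{thm:mathard}]
Fix integers $m,r\ge2$. For each word $\sigma\in[m]^i$ with $1\le i\le L$, let $\xi_\sigma$ be an independent bit that equals $1$ with probability $1/(L-i+1)$. Let $E_\sigma$ be the event that $\xi_\sigma=1$ and the bits of all nonempty proper prefixes of $\sigma$ are $0$. For any word of length $L$, the events of its $L$ nonempty prefixes partition the probability space into parts of measure $1/L$.

\paragraph{The instance.}
Take $r^{L-1}$ copies of this space, each with weight $r^{-(L-1)}$. For each level $i\in[L]$, split the copies into $k_i=r^{L-i}$ groups of equal size. A level-$i$ element is a pair $(\sigma,G)$ of a word of length $i$ and a level-$i$ group. It covers $E_\sigma$ in every copy in $G$, so its value is at most $1/k_i$. A feasible set has at most $k_i$ elements of level $i$. The rank $k$ lies between $r^{L-1}$ and $2r^{L-1}$.

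The updates are generated by \emph{visiting} the empty word. A visit of a word $\sigma$ of length $i-1$ has three parts.
\begin{enumerate}
\item Insert the $mk_i$ elements $(\sigma j,G)$ with $j\in[m]$.
\item If $i<L$, perform $r$ \emph{level-$i$ rounds}, each of which visits $\sigma1,\dots,\sigma m$ in turn.
\item Delete the elements inserted in the first part.
\end{enumerate}
If $n_i$ is the length of such a visit, then $n_L=2m$ and $n_i/k_i=2m+m\,n_{i+1}/k_{i+1}$. So the total length is $n\le2Lm^Lk_1$.

\paragraph{A random time.}
Start in the outermost visit. For $i=1,\dots,L-1$, choose a uniform round of the current visit and a uniform $j_i\in[m]$, and enter the corresponding visit. Let $t$ be the time at which the last visit completes its insertions. The elements whose words are prefixes of $j_1\cdots j_{L-1}1$ form a feasible set, so $\opt_t=1$.

Consider an algorithm with amortized recourse $C$. For $i<L$, let $S_i$ be the set of level-$i$ elements that it holds at the start of the chosen level-$i$ round. This round is uniform among at least $r^i$ disjoint rounds. So the level-$i$ elements of $\ALG_t$ outside $S_i$ have expected total value at most $Cn/(r^ik_i)\le2Lm^LC/r$. Also, $j_i$ is independent of $S_i$, so the elements of $S_i$ with word $j_1\cdots j_i$ have expected total value at most $1/m$. Remove both kinds of elements from $\ALG_t$.

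\paragraph{The remaining value.}
Let $n_{c,i}$ count the remaining level-$i$ elements whose group contains copy $c$. For each $i$, its average over $c$ is at most $1$. Fix $l<L$ and condition on $E_{j_1\cdots j_l}$ in copy $c$. Elements of levels greater than $l$ cover none of this event. Each of the $n_{c,i}$ elements of a level $i\le l$ covers a random point of it with probability $1/(L-i+1)$, independently of the others. The uncovered measure in copy $c$ is thus at least
\[
\frac1L\sum_{l=1}^{L-1}\ \prod_{i=1}^{l}\Bigl(\frac{L-i}{L-i+1}\Bigr)^{n_{c,i}} .
\]
This is convex and nonincreasing in $(n_{c,i})_i$. By Jensen's inequality, its average over $c$ is at least $\sum_{l<L}(L-l)/L^2=(L-1)/(2L)$. Altogether,
\[
\E f(\ALG_t)\le\frac12+\frac1{2L}+\frac Lm+\frac{2L^2m^LC}r .
\]
If $C=o(k^{1/(L-1)})$, then $C=o(r)$. Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{The Online Algorithm for Matroids}

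\begin{proof}[Proof of Theorem~\ref{thm:mat}]
If $A$ and $B$ are feasible, then some $A'\subseteq A$ with $|A\setminus A'|\le p|B|$ makes $A'\cup B$ feasible. Indeed, in each matroid we can extend $B$ to a basis of $A\cup B$. That basis omits at most $|B|$ elements of $A$, and we remove all omitted elements.

Let $\delta=\eps/17$, $K=K(\delta)$, $M=(p+1)K+1$, and $d=\lceil\sqrt k\rceil$. Draw $J$ uniformly from $\{0,\dots,\lceil1/\delta\rceil-1\}$ and put $b=dM^J$. Split time into blocks of $d$ updates.

\paragraph{Splitting the optimum.}
At time $t$, compute an optimal solution and its greedy order and weights, breaking ties by a fixed rule. Let $B_t$ consist of its first $b$ elements, or all of them if there are fewer, and let $A_t$ be the rest. Let $z_t$ be the total weight in positions $b+1,\dots,Mb$, and $\lambda_t$ the total weight in later positions. Then $\opt_t=f(B_t)+z_t+\lambda_t$. The ranges $(b,Mb]$ are disjoint for different $J$, so $\E z_t\le\delta\opt_t$. Since the weights are nonincreasing,
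\begin{equation}\label{eq:band}
\text{any $(M-1)b$ or fewer elements of $A_t$ have total weight at most $z_t$.}
\end{equation}

For times $s\le t$ in one block, obtain $A_{s,t}$ from $A_s\cap X_t$ by removing at most $pb$ elements, by a fixed rule, so that $A_{s,t}\cup B_t$ is feasible. Then $|A_s\setminus A_{s,t}|\le d+pb\le(p+1)b$. An intersection of at most $K$ such sets misses at most $(M-1)b$ elements of $A_s$. By~\eqref{eq:band}, condition~\eqref{eq:survive} holds with $P_s=\opt_s-z_s$.

\paragraph{Running the learner.}
Call $t$ \emph{easy} if $\lambda_t\le\opt_t/4$. In that case $f(B_t)\ge\frac34\opt_t-z_t$. If $s$ is not easy and $t$ is any time in the same block, then~\eqref{eq:band} gives
\[
\opt_t\ge f(A_s\cap X_t)\ge\lambda_s>\opt_s/4 .
\]
Within a block, divide all values by four times the optimum at its first non-easy time. The optima at all its non-easy times then lie in $[1/16,1]$. Pass these times to a new learner from Lemma~\ref{lem:learner}. Start the block with the index $s=0$, and redraw $s\sim\mu$ whenever $\mu$ changes. At every time $t$, output $A_{s,t}\cup B_t$.

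\paragraph{Value.}
Given $J$, the learner's input is fixed. At a non-easy time, the conditional expected value is at least $\rho(\opt_t-z_t)-16\delta\opt_t$. At an easy time it is at least $\frac34\opt_t-z_t$. In both cases it is at least $(\rho-16\delta)\opt_t-z_t$. Averaging over $J$ gives ratio $\rho-17\delta=\rho-\eps$.

\paragraph{Recourse.}
Each output differs from $A_s$ in at most $(p+2)b$ elements, where $A_0=\varnothing$. An update that keeps $s$ therefore costs at most $2(p+2)b$. At most $K+1$ updates per block change $s$, at cost at most $2k$ each. In the first block every solution has at most $d$ elements, and at most $T/d$ further blocks begin by time $T$. The amortized recourse is thus at most $2(p+2)b+2k(K+1)/d=O_{p,\eps}(\sqrt k)$.
\end{proof}

\end{document}
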